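\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pro}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\GG}{\mathbb G}
\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\HF}{\mathcal{FP}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\ep}{\varepsilon}
\newcommand{\To}{\longrightarrow}

\begin{document}
\title[Feynman periods of bounded weight]{Greedy forests and Feynman periods of bounded weight}
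\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Brown's theorems that convergent Feynman integrals have canonical motivic versions, that the motivic Feynman periods of bounded weight span a finite-dimensional space, and that they come from small graphs. Finite-dimensionality is obtained by counting polynomials, without the product structure of graph hypersurfaces.
\end{abstract}
\maketitle

\subsection{Some motivation}
Although there are infinitely many Feynman graphs, the quantities of low weight found in their integrals keep repeating. Brown \cite{Cosmic} explained this by lifting the integrals to motivic periods, and proving that those of weight at most $k$ span a finite-dimensional space. Since a Galois group acts on motivic periods, this constrains the conjugates of Feynman integrals at every loop order.

His proof passes through factorisation identities for graph polynomials, a calculus of `motic' subgraphs and their quotients, a tower of blow-ups, and an affine model given by generators and relations. The purpose of this note is to show that finite-dimensionality has a more elementary source: spanning forests can be chosen greedily, and graph polynomials have degree at most two in each variable.

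\subsection{Statement of results}
Fix the number $Q$ of external momenta and the number $M$ of available non-zero masses. Let $k_{Q,M}$ be the field of rational functions of the kinematics, and $U$ the extended Euclidean region (\S\ref{sect:graphs}). For a graph $G$ of type $(Q,M)$ with $N$ edges, consider a projective integral
\begin{equation}\label{eqn:IG}
I_G=\int_{\alpha_e>0}\omega\ ,\qquad \omega=\frac{P(\alpha)}{\Psi_G^A\,\Xi_G^B}\,\sum_{i=1}^N(-1)^i\alpha_i\,d\alpha_1\cdots\widehat{d\alpha_i}\cdots d\alpha_N\ ,
\end{equation}
where $A,B\in\Z$, $P\in\Q[\alpha]$, and $\omega$ is homogeneous of degree $0$. Call it \emph{convergent} if it converges absolutely at some point of $U$. Write $\HH(S)$ for the category of Betti and de Rham realisations over a dense open subset $S$ of the space of kinematics. The three theorems below are the main results of \cite{Cosmic} (introduction and \S8.5), and the objects in them are the ones defined there (remark \ref{rem:same}).

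\begin{thm}\label{thm:motive}
Every Feynman graph $G$ determines canonically an object $\mot_G$ of $\HH(S)$, for some $S$, and a section $[\sigma_G]$ of $(\mot_G)_B^\vee$ over $U\cap S(\C)$. If \eqref{eqn:IG} is convergent, then $\omega$ defines a class in the generic fibre of $(\mot_G)_{dR}$, whose pairing with $[\sigma_G]$ is $I_G$.
\end{thm}

Let $\HF^\mm_{Q,M}$ be the span of the motivic periods $[\mot_G,\sigma_G,\eta]^\mm$, for all $G$ of type $(Q,M)$ and all de Rham classes $\eta$. It carries a weight filtration $W$.

\begin{thm}\label{thm:finite}
For every $k$, the space $W_k\HF^\mm_{Q,M}$ has finite dimension over $k_{Q,M}$. Hence so does the span of the convergent integrals \eqref{eqn:IG} of weight $\le k$, that is, of those which are periods of elements of $W_k\HF^\mm_{Q,M}$.
\end{thm}

The motivic periods of $G$ lie in a larger finite-dimensional space, that of its \emph{affine} motivic periods (\S\ref{sect:motive}). The motic descendants of $G$ are certain tensor products of its minors (\S\ref{sect:small}). In one of degree $\le k$, each factor has at most $k+1$ edges.

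\begin{thm}\label{thm:small}
Every affine motivic period of $G$ of weight $\le k$ lies in the $k_{Q,M}$-span of the affine motivic periods of its motic descendants of degree $\le k$.
\end{thm}

\subsection{Faces and finiteness}
The argument runs as follows. Take the closure of the torus $\{\alpha_e\neq0\}$ in a product of projective spaces. Each ordering of the edges gives a chart, in which the greedy forest supplies the constant term of each graph polynomial. This yields theorem \ref{thm:motive}. Removing a hyperplane from each projective factor leaves a visibly affine variety, on which periods of weight $\le k$ come from boundary faces of dimension $\le k$.

For theorem \ref{thm:finite} one does not need to know what these faces are. The coordinates on such a face involve at most $2k$ edges, so the face is described by polynomials in at most $k$ variables, of bounded degree, with coefficients from a finite list. There are only finitely many of these.

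\subsection{Contents}
The greedy argument is in \S\ref{sect:greedy}, and the charts are in \S\ref{sect:charts}. Theorems \ref{thm:motive} and \ref{thm:finite} are proved in \S\ref{sect:periods} and \S\ref{sect:weights}. Quotient graphs and factorisations first appear in \S\ref{sect:small}, which serves only for theorem \ref{thm:small}. No result of \cite{Cosmic} is assumed.

\subsection{Relation to other work}
The statements, and the definitions of the objects involved, are due to Brown, who extended a construction of Bloch, Esnault and Kreimer \cite{BEK}. Several ingredients of the proof are also known.
\begin{itemize}
\item Passing to an affine open set and descending to its faces is Brown's idea. Proposition \ref{prop:descent} is a case of \cite[proposition 10.7]{Notes}, and lemma \ref{lem:factor} combines the factorisations of \cite[\S2]{Cosmic}. We include proofs of both.
\item The closest later work is that of Schultka \cite{Schultka}. He described Brown's blow-up as a toric variety, and showed that the Newton polytope of $\Psi_G\Xi_G$ is a generalised permutohedron. For this he used Brown's factorisations and his theorem on motic subgraphs, which are not needed in \S\S1--4.
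\item Dominant monomials in sectors go back to Hepp and Speer \cite{Hepp,Speer}. Their relation to Kruskal's algorithm, including the case of $2$-forests, is noted by Borinsky \cite[\S7]{Borinsky}. The link between greedy algorithms and supermodularity is due to Edmonds \cite{Edmonds}.
\item Closures in products of projective spaces are the wonderful models of De Concini and Procesi \cite{DP}. Affine varieties obtained by removing positive hypersurfaces from toric varieties also occur in \cite{AHL}.
\end{itemize}
We have not found the counting argument of proposition \ref{prop:count} in the literature.

\section{Feynman graphs and greedy monomials}\label{sect:greedy}
We fix conventions, and then prove the one property of graphs on which the geometry depends.

\subsection{Graphs and kinematics}\label{sect:graphs}
Let $q_1,\ldots,q_Q$ be momenta with sum zero. The space of kinematics has coordinates $q_i\cdot q_j$, for $i\le j<Q$, and $m_1,\ldots,m_M$. Its function field over $\Q$ is $k_{Q,M}$. For $L\subset\{1,\ldots,Q\}$ put $s_L=(\sum_{i\in L}q_i)^2$. Let $U$ be the non-empty open set of complex points at which all $m_i^2$, and all $s_L$ with $L$ non-empty and proper, have positive real part.

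A \emph{Feynman graph of type $(Q,M)$} is a finite graph $G=(V,E)$ with $E\ne\emptyset$, together with masses $m_e\in\{0,m_1,\ldots,m_M\}$ for $e\in E$, and legs $1,\ldots,Q$ attached to vertices of a single component. Self-edges and multiple edges are allowed, and several legs may share a vertex. We say that $G$ is \emph{without kinematics} if all its edges are massless and all its legs, if any, are at one vertex.

A subset $\gamma\subset E$ is viewed as the graph $(V,\gamma)$, with loop number $h(\gamma)$. It is \emph{mass-momentum spanning} if it contains every massive edge and connects all the legs. Put $\ep(\gamma)=1$ if $G$ has kinematics and $\gamma$ is mass-momentum spanning, and $\ep(\gamma)=0$ otherwise. Both $h$ and $\ep$ are non-decreasing in $\gamma$, and vanish on $\emptyset$.

\subsection{Graph polynomials}
The maximal forests in $\gamma$ have $|\gamma|-h(\gamma)$ edges. Call a forest \emph{near-maximal} if it has one edge fewer. A near-maximal forest $T$ of $G$ cuts one component of $G$ into two pieces. Put $s(T)=s_L$, where $L$ is the set of legs on either piece, so that $s(T)\ne0$ exactly when $T$ separates two legs. Then
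\begin{equation}\label{eqn:polys}
\Psi_G=\sum_{T\text{ maximal}}\ \prod_{e\notin T}\alpha_e\ ,\qquad
\Xi_G=\sum_{T\text{ near-maximal}}s(T)\prod_{e\notin T}\alpha_e+\Big(\sum_e m_e^2\alpha_e\Big)\Psi_G\ .
\end{equation}
If $G$ is without kinematics, the second expression vanishes and is absent from \eqref{eqn:IG}. In that case it is convenient to set $\Xi_G=\Psi_G$ instead. No cancellation occurs in \eqref{eqn:polys}, since every non-zero summand has a coefficient with positive real part on $U$.

The \emph{$\gamma$-degree} of a monomial $\alpha^a$ is $a(\gamma)=\sum_{e\in\gamma}a_e$. For any forest $T$, the $\gamma$-degree of $\prod_{e\notin T}\alpha_e$ is
\begin{equation}\label{eqn:count}
|\gamma\setminus T|=h(\gamma)+r\ ,
\end{equation}
where $r\ge0$ is the number of edges by which $T\cap\gamma$ falls short of a maximal forest of $\gamma$.

\begin{lem}\label{lem:greedy}
For all $\gamma\subset E$, every monomial of $\Psi_G$ has $\gamma$-degree $\ge h(\gamma)$, and every monomial of $\Xi_G$ has $\gamma$-degree $\ge h(\gamma)+\ep(\gamma)$. Given a total order on $E$, each of the two polynomials has a monomial, called \emph{greedy}, for which equality holds for all initial segments $\gamma$ at once.
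\end{lem}

\begin{proof}
By \eqref{eqn:count}, all $\gamma$-degrees are $\geq h(\gamma)$. Suppose that $\ep(\gamma)=1$. Then the factor $\sum m_e^2\alpha_e$ has $\gamma$-degree one, and a forest which separates two legs has $r\ge1$, because $\gamma$ connects them. This gives the bound for $\Xi_G$.

Now run through the edges in order, keeping each one which does not close a cycle with those already kept. The resulting forest $T$ meets every initial segment in a maximal forest of that segment. So $\mu=\prod_{e\notin T}\alpha_e$ is greedy for $\Psi_G$.

If $G$ has kinematics, let $j$ be the first edge with $\ep(E_{\le j})=1$. Then $\alpha_j\mu$ has the required degrees, and we must check that it occurs in $\Xi_G$. This is clear if $j$ is massive. If not, there are two legs which are connected in $E_{\le j}$ but not in $E_{<j}$. The path joining them in $T$ therefore passes through $j$. So $T\setminus j$ separates them, and contributes $\alpha_j\mu$.
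\end{proof}

Put $v=2h+\ep$. For a given order, let $\alpha^g$ be the product of the two greedy monomials. Then
\begin{equation}\label{eqn:g}
g(\gamma)\ge v(\gamma)\quad\text{for all }\gamma\subset E,\quad\text{with equality for initial segments.}
\end{equation}

\subsection{Motic subgraphs}
For $\gamma\subset E$ let
$$c(\gamma)=\{e\in\gamma:\ v(\gamma\setminus e)<v(\gamma)\}\ .$$
A non-empty set $\gamma$ is \emph{motic} if $c(\gamma)=\gamma$. Equivalently, no proper subset of $\gamma$ has the same values of both $h$ and $\ep$, which is the definition in \cite[\S3.1]{Cosmic}.

\begin{lem}\label{lem:core}
If $\gamma\subset\gamma'$ then $c(\gamma)\subset c(\gamma')$. Moreover $v(c(\gamma))=v(\gamma)$, and $c(\gamma)$ is motic or empty.
\end{lem}

\begin{proof}
Let $e\in\gamma\subset\gamma'$. Order $E$ so that $\gamma\setminus e$, $\gamma'\setminus e$ and $\gamma'$ are initial segments. By \eqref{eqn:g},
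$$0\le v(\gamma)-v(\gamma\setminus e)\le g_e=v(\gamma')-v(\gamma'\setminus e)\ .$$
This proves the first claim. It also shows that deleting the edges of $\gamma\setminus c(\gamma)$ one after another never lowers $v$. Finally, for $e\in c(\gamma)$ we have $v(c(\gamma)\setminus e)\le v(\gamma\setminus e)<v(\gamma)=v(c(\gamma))$.
\end{proof}

\section{A compactification of the torus}\label{sect:charts}
We define the relevant spaces in one step, and read off their properties in charts.

\subsection{Definition}
For $\emptyset\ne J\subset E$, let $\Pro^J$ be the projective space with coordinates $\alpha_e$, $e\in J$, and put $\ell_J=\sum_{e\in J}\alpha_e$. Let $\TT=\TT_G\subset\Pro^E$ be the torus where no coordinate vanishes. Let $\BB=\BB_G$ consist of $E$ and all the motic sets.

\begin{defn}
Let $P^G$ be the Zariski closure of $\TT$ in $\prod_{J\in\BB}\Pro^J$, and $D=P^G\setminus\TT$. Let $\sigma_G$ be the closure in $P^G(\R)$ of the positive points of $\TT$. Over $k_{Q,M}$, let $Y_G\subset P^G$ be the closure of the hypersurface $\Psi_G\Xi_G=0$ of $\TT$. Let $H_J\subset P^G$ be the inverse image of the hyperplane $\ell_J=0$ of $\Pro^J$, and set
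$$X^G=P^G\setminus\Big(Y_G\cup\bigcup_{J\in\BB}H_J\Big)\ .$$
\end{defn}

\subsection{Local coordinates}
Fix a total order on $E$, with last element $e_\infty$. Its \emph{chart} is the open subset of $P^G$ on which the coordinate $\alpha_{\max J}$ of $\Pro^J$ is non-zero for every $J\in\BB$. We call $\alpha_{\max J}$ the greedy monomial of $\ell_J$.

An edge $e\ne e_\infty$ is a \emph{pivot} if $g_e>0$, that is, if $e\in c(E_{\le e})$. Put $S_e=c(E_{\le e})$ if $e$ is a pivot, and $S_e=\{e\}$ if not. We also count $e_\infty$ as a pivot, with $S_{e_\infty}=E$. In all cases $\max S_e=e$. By lemma \ref{lem:core}:
\begin{enumerate}
\item[(a)] The sets $S_j$, for $j$ a pivot, belong to $\BB$ and increase with $j$.
\item[(b)] If $J\in\BB$, then $j=\max J$ is a pivot and $J\subset S_j$.
\item[(c)] We have $g(S_e)=v(S_e)$ for all $e$.
\end{enumerate}
To see (c), note that $g(S_e)\le g(E_{\le e})=v(E_{\le e})=v(S_e)$ if $e$ is a pivot, and that $g(S_e)=0$ otherwise. The opposite inequality is \eqref{eqn:g}.

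For $e\ne e_\infty$, let $p(e)$ be the first pivot $j>e$ such that $e\in S_j$, and set
$$t_e=\alpha_e/\alpha_{p(e)}\ .$$
By (a), the edges $e$ for which $S_e$ contains a given edge $i$ are $i,p(i),p(p(i)),\ldots,e_\infty$. Hence $\alpha_i/\alpha_{e_\infty}$ is the product of the $t_e$ with $i\in S_e$. So the $t_e$ are coordinates on $\TT$, and for monomials of equal degree
\begin{equation}\label{eqn:ratio}
\alpha^a/\alpha^b=\prod_{e\ne e_\infty}t_e^{\,a(S_e)-b(S_e)}\ .
\end{equation}

\begin{prop}\label{prop:chart}
Let $f$ be one of $\Psi_G$, $\Xi_G$, or $\ell_J$ with $J\in\BB$. The quotient $\widetilde f$ of $f$ by its greedy monomial is a polynomial in the $t_e$ with non-zero constant term. The chart is the affine space with coordinates $t_e$. As the order varies, the charts cover $P^G$.
\end{prop}

\begin{proof}
By (c), both greedy monomials attain the lower bounds of lemma \ref{lem:greedy} for $\gamma=S_e$. So \eqref{eqn:ratio} proves the first claim for $\Psi_G$ and $\Xi_G$. It also proves it for $\ell_J$, since $\max J\in S_e$ implies $J\subset S_e$, by (a) and (b).

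The coordinate ring of the chart is the subring of $\Q[\TT]$ generated by the ratios $\alpha_i/\alpha_{\max J}$ with $i\in J\in\BB$. We have just seen that they lie in $\Q[t]$, and $t_e$ is the ratio with $i=e$ and $J=S_{p(e)}$. So this ring is $\Q[t]$.

Any point of $P^G(\C)$ is a limit of points of $\TT(\C)$. After passing to a subsequence, there is one order on $E$ in which $|\alpha_e|$ is non-decreasing for all these points. The limit lies in the chart of that order.
\end{proof}

\begin{example}
Take a triangle with edges $1,2,3$, and add an edge $4$ parallel to $3$. Let only edge $1$ be massive, with momenta $\pm q$ at its ends. For the order $3<4<1<2$ the greedy monomials are $\alpha_2\alpha_4$ and $\alpha_1\alpha_2\alpha_4$. We find $t_3=\alpha_3/\alpha_4$, $t_4=\alpha_4/\alpha_1$, $t_1=\alpha_1/\alpha_2$, and
$$\widetilde\Psi_G=(1+t_1)(1+t_3)+t_1t_3t_4\ ,\qquad \widetilde\Xi_G=q^2(1+t_3+t_1t_3t_4)+m_1^2\,\widetilde\Psi_G\ .$$
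\end{example}

\begin{cor}\label{cor:geom}
The variety $P^G$ is smooth, $D$ is a strict normal crossing divisor, and $\sigma_G$ is a compact manifold with corners whose boundary lies in $D$. The divisors $Y_G$ and $H_J$ contain no $\TT$-orbit, and do not meet $\sigma_G$ for kinematics in $U$. The variety $X^G$ is affine.
\end{cor}

\begin{proof}
In a chart, $D$ is given by $\prod t_e=0$ and $\sigma_G$ by $t_e\ge0$. The divisors $Y_G$ and $H_J$ are given by $\widetilde\Psi_G\widetilde\Xi_G=0$ and $\widetilde\ell_J=0$. They avoid the origin, which is in the closure of every orbit in the chart. Each $\widetilde f$ has positive real part for $t_e\ge0$, because this is true of its coefficients, including the constant term. Finally, $P^G\setminus\bigcup H_J$ is closed in the affine space $\prod_J(\Pro^J\setminus\{\ell_J=0\})$, and the complement of a Cartier divisor in an affine variety is affine.
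\end{proof}

\begin{rem}\label{rem:same}
In \cite{Cosmic}, $P^G$ is defined by blowing up the subspaces $\{\alpha_e=0,\ e\in J\}$ of $\Pro^E$, for motic $J\ne E$, in order of increasing dimension. This family is closed under non-empty intersections, since unions of motic sets are motic by lemma \ref{lem:core}. For any such family of linear subspaces, the iterated blow-up is the closure of their complement in the product of the individual blow-ups (\cite{DP}, \cite[theorem 1.3]{Li}). The blow-up indexed by $J$ is the closure of $\TT$ in $\Pro^E\times\Pro^J$, so the two definitions agree. The $Y_G$ and $H_J$ are then the strict transforms used there, and $X^G$ is the space $A^G\setminus Y_G$ of \cite[\S8.5]{Cosmic}. This comparison only matches up the definitions, and is not used in any proof.
\end{rem}

\subsection{Faces}\label{sect:faces}
A \emph{face} of $X^G$ is its intersection $Z$ with the closure $\overline Z$ of a $\TT$-orbit. We include $X^G$ itself. In each chart which it meets, $\overline Z$ is a coordinate subspace. So $Z$ is smooth and affine, and the complement $\partial Z$ of the open orbit in $Z$ is a strict normal crossing divisor. Its components are again faces, the \emph{facets} of $Z$. The chain $\sigma_Z=\sigma_G\cap\overline Z$ is the closure of the positive part of the orbit, and its boundary is $\sum\pm\sigma_{Z'}$, summed over the facets $Z'$.

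The divisor $\overline Z\setminus Z$ contains no orbit. It is therefore \emph{the closure of its intersection with the open orbit of $\overline Z$}.

\section{Motivic Feynman periods}\label{sect:periods}

\subsection{Reminders}\label{sect:reminders}
We use the formalism of \cite[\S\S2, 7, 8, 10]{Notes}. If $X$ is smooth over $k_{Q,M}$ and $D\subset X$ is a strict normal crossing divisor, then $H^n(X,D)$ spreads out to an object of the Tannakian category $\HH(S)$, for $S$ small enough. Its Betti fibres are the singular cohomology groups of the fibres of the pair, with their mixed Hodge structures. Pull-backs, K\"unneth isomorphisms, and the face maps recalled in \S\ref{sect:descent} are morphisms in $\HH(S)$. The functors $W_k$ are exact.

We shrink $S$ freely, and take Betti fibres at a fixed point $u\in U$ with algebraically independent coordinates, which lies in every $S(\C)$. Motivic periods are spanned over $k_{Q,M}$ by symbols $[\mathcal V,\sigma,\eta]^\mm$. Here $\mathcal V$ is an object of $\HH(S)$, $\sigma$ is a linear form on its Betti fibre, and $\eta$ lies in its generic de Rham fibre. The relations are bilinearity and
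\begin{equation}\label{eqn:functor}
[\mathcal V,\phi^\vee\sigma,\eta]^\mm=[\mathcal V',\sigma,\phi\,\eta]^\mm\qquad\text{for every morphism }\phi:\mathcal V\to\mathcal V'\ .
\end{equation}
(In \cite{Cosmic} one works in the subring invariant under monodromy in $U$, which does not affect linear relations.) The subspace $W_k$ is spanned by the symbols with $\eta\in W_k$.

For fixed $(\mathcal V,\sigma)$, the image $\Per(\mathcal V,\sigma)$ of the map $\eta\mapsto[\mathcal V,\sigma,\eta]^\mm$ is finite-dimensional. By Tannakian duality, this map is the de Rham realisation of a morphism from $\mathcal V$ to an ind-object of $\HH(S)$, namely the regular representation of the Betti Tannaka group \cite[\S2.4]{Notes}. It is therefore strict: every element of $W_k\Per(\mathcal V,\sigma)$ comes from some $\eta\in W_k$. Applying this to finite direct sums gives, for any family of pairs,
\begin{equation}\label{eqn:strict}
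W_k\sum_i\Per(\mathcal V_i,\sigma_i)=\sum_iW_k\Per(\mathcal V_i,\sigma_i)\ .
\end{equation}

\subsection{The motive of a graph}\label{sect:motive}

\begin{proof}[Proof of theorem \ref{thm:motive}]
By corollary \ref{cor:geom}, we may set
$$\mot_G=H^{N-1}(P^G\setminus Y_G,\ D\setminus Y_G)\ ,$$
and the fixed chain $\sigma_G$ is a relative cycle in every fibre over $U$.

Suppose that \eqref{eqn:IG} is convergent and $P\ne0$. By proposition \ref{prop:chart}, in each chart
$$\omega=\frac{\widetilde P(t)}{\widetilde\Psi_G^A\,\widetilde\Xi_G^B}\ \prod_e t_e^{n_e}\,dt_e\ ,$$
where $n_e\in\Z$ and $\widetilde P\in\Q[t]$ is not divisible by any $t_e$. Given $e$, choose a point with $t_e=0$, all other coordinates positive, and $\widetilde P\ne0$. Absolute convergence near this point forces $n_e\ge0$. So $\omega$ is regular on $P^G\setminus Y_G$. Having top degree, it is closed and restricts to zero on $D$. It thus defines a relative de Rham class, whose pairing with $[\sigma_G]$ is $\int_{\sigma_G}\omega=I_G$.
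\end{proof}

For a face $Z$ of dimension $d$, write $\Per(Z)=\Per(H^d(Z,\partial Z),\sigma_Z)$. The elements of $\Per(X^G)$ are the \emph{affine motivic periods} of $G$. Since $\sigma_G$ lies in $X^G$, relation \eqref{eqn:functor} for the restriction to $X^G$ gives
\begin{equation}\label{eqn:affine}
\Per(\mot_G,\sigma_G)\subset\Per(X^G)\ .
\end{equation}

\section{Weights and finiteness}\label{sect:weights}
We need two classical facts about a complex variety $X$. If $X$ is smooth, then $H^n(X)$ has weights $\ge n$ \cite{Deligne}. If $X$ is affine, possibly singular, then $H^n(X)=0$ for $n>\dim X$ \cite[\S3.1]{Laz}.

\subsection{Descent to small faces}\label{sect:descent}

\begin{prop}\label{prop:descent}
The space $W_k\Per(X^G)$ is contained in the sum of the spaces $\Per(Z)$, over the faces $Z$ of $X^G$ of dimension $\le k$.
\end{prop}

\begin{proof}
Let $Z$ be a face of dimension $d>k$, with facets $Z_i$. By induction, it suffices to show that $W_k\Per(Z)\subset\sum_iW_k\Per(Z_i)$.

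Let $\Sigma=\bigcup_i\partial Z_i$, which is affine of dimension $\le d-2$, or empty. On the fibre at $u$, the sum of the face maps is the composite
$$\bigoplus_iH^{d-1}(Z_i,\partial Z_i)=H^{d-1}(\partial Z,\Sigma)\To H^{d-1}(\partial Z)\To H^d(Z,\partial Z)\ ,$$
where the equality is excision. Both arrows belong to long exact sequences of pairs, which are sequences of mixed Hodge structures \cite{Deligne}. The first arrow is surjective because $H^{d-1}(\Sigma)=0$. The second is surjective on $W_k$ because $W_kH^d(Z)=0$. So the sum of the face maps is surjective on $W_k$ in $\HH(S)$, and hence in the de Rham realisation. Its transpose takes boundaries, and sends $\sigma_Z$ to $(\pm\sigma_{Z_i})_i$. Now apply strictness and \eqref{eqn:functor}.
\end{proof}

\subsection{Counting faces}

\begin{prop}\label{prop:count}
Fix $Q$, $M$ and $d$. As $Z$ runs over the $d$-dimensional faces of $X^G$, for all $G$ of type $(Q,M)$, only finitely many triples $(Z,\partial Z,\sigma_Z)$ occur, up to isomorphism over $k_{Q,M}$.
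\end{prop}

\begin{proof}
Choose a chart which meets $Z$. In it, $\overline Z$ is given by $t_e=0$ for $e\notin K$, where $|K|=d$. Rename the remaining coordinates $x_1,\ldots,x_d$. For $f$ as in proposition \ref{prop:chart}, let $f^Z(x)$ be the restriction of $\widetilde f$ to $\overline Z$. It is obtained by deleting terms. Say that a monomial of $f$ \emph{survives} if its term is not deleted.

The triple is determined by $\Psi_G^Z$, $\Xi_G^Z$ and the \emph{set} of polynomials $\{\ell_J^Z:J\in\BB\}$. Indeed, the open orbit $\GG_m^d$ maps to $\Pro^J$ by the monomials of $\ell^Z_J$, the other coordinates being zero. Hence $\overline Z$ is the closure of $\GG_m^d$ in a product of projective spaces, one for each polynomial in the set: repeating a factor does not change the closure. By \S\ref{sect:faces}, one obtains $Z$ by removing the closure of the zero loci in $\GG_m^d$ of all the $f^Z$. Then $\partial Z=Z\setminus\GG_m^d$, and $\sigma_Z$ is the closure of $\R_{>0}^d$.

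It remains to show that the $f^Z$ belong to a finite set which is independent of $G$. The coordinates $x_i$ involve only the $\alpha_e$ with $e$ in $R=K\cup p(K)$, and $|R|\le2d$.

\emph{Exponents.} Let $\alpha^b$ be the greedy monomial of $f$, and let $\alpha^a$ survive. Then $a-b$ is supported on $R$, and its entries are at most $2$. By \eqref{eqn:ratio}, $f^Z$ has degree $\le4d$ in each variable.

\emph{Coefficients.} These all equal $1$, except when $f=\Xi_G$ and $G$ has kinematics. In that case the coefficient of a surviving monomial $\alpha^a$ has the form
$$s_L+\sum_{e\in C}m_e^2\ ,$$
where $L$ may be empty, and $C$ is the set of massive edges $e$ such that $\alpha^a/\alpha_e$ occurs in $\Psi_G$. If $e\ne e'$ lie in $C$, then both $\alpha^a\alpha_e/\alpha_{e'}$ and $\alpha^a\alpha_{e'}/\alpha_e$ occur in $\Xi_G$. Divided by $\alpha^b$, they become monomials in $t$ with non-negative exponents, whose product $(\alpha^a/\alpha^b)^2$ involves only the $x_i$. So both survive, and therefore $e,e'\in R$. Thus $|C|\le\max(1,2d)$, which leaves finitely many possible coefficients.
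\end{proof}

\begin{proof}[Proof of theorem \ref{thm:finite}]
By \eqref{eqn:strict}, \eqref{eqn:affine} and proposition \ref{prop:descent},
$$W_k\HF^\mm_{Q,M}\ \subset\ \sum_GW_k\Per(X^G)\ \subset\ \sum_G\ \sum_{\dim Z\le k}\Per(Z)\ .$$
Each $\Per(Z)$ is finite-dimensional, and by proposition \ref{prop:count} only finitely many of them are distinct. For the second assertion, apply the period homomorphism.
\end{proof}

\section{Small graphs}\label{sect:small}
To obtain theorem \ref{thm:small} from proposition \ref{prop:descent}, we identify the faces instead of counting them.

\subsection{Subgraphs and quotients}
Let $\emptyset\ne\gamma\subsetneq E$. Regard $\gamma$ as a Feynman graph, with the masses and legs of $G$ if $\ep(\gamma)=1$, and without kinematics otherwise. The quotient $G/\gamma$ contracts each component of $\gamma$ to a vertex, and keeps the legs and the remaining masses. It has kinematics exactly when $G$ does and $\ep(\gamma)=0$. The function $v$ of the graph $\gamma$ is the restriction of that of $G$, and
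\begin{equation}\label{eqn:vquot}
v_{G/\gamma}(\delta)=v(\gamma\cup\delta)-v(\gamma)\qquad\text{for }\delta\subset E\setminus\gamma\ .
\end{equation}
Indeed, both statements hold for $h$ by Euler's formula, and for $\ep$ by definition.

The \emph{motic descendants} of $G$ are the formal products $\gamma_1\otimes\cdots\otimes\gamma_r$ reached from $G$ by a finite, possibly empty, sequence of moves. A move replaces a factor $\Gamma$ either by $\Gamma/e$, for an edge $e$, or by $\gamma\otimes\Gamma/\gamma$, for a proper motic subgraph $\gamma$. The \emph{degree} of a descendant is $\sum_i(|E_{\gamma_i}|-1)$. Its affine motivic periods are spanned by the products $\xi_1\cdots\xi_r$ with $\xi_i\in\Per(X^{\gamma_i})$.

\begin{lem}\label{lem:factor}
The terms of lowest $\gamma$-degree add up to $\Psi_\gamma\Psi_{G/\gamma}$ in $\Psi_G$, and to $\Xi_\gamma\,\Xi_{G/\gamma}$ in $\Xi_G$.
\end{lem}

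\begin{proof}
Recall that $\Xi=\Psi$ for a graph without kinematics. For $T\subset E$ write $T_1=T\cap\gamma$ and $T_2=T\setminus\gamma$. Suppose that $T_1$ is a maximal forest of $\gamma$. Then $T$ is a maximal (resp.\ near-maximal) forest of $G$ if and only if $T_2$ is one of $G/\gamma$, and in the near-maximal case $s(T)=s(T_2)$. By \eqref{eqn:count}, this proves the claim for $\Psi_G$, and also for $\Xi_G$ when $\ep(\gamma)=0$.

Now let $\ep(\gamma)=1$, and collect the terms of $\Xi_G$ of $\gamma$-degree $h(\gamma)+1$. The mass terms give $(\sum m_e^2\alpha_e)\Psi_\gamma\Psi_{G/\gamma}$. The others come from the near-maximal forests $T$ which separate two legs and for which $T_1$ is near-maximal in $\gamma$. Such a $T_1$ cuts the component of $\gamma$ carrying the legs into two pieces, which lie in different components of $T$. Adding an edge of $\gamma$ between the pieces makes both $T$ and $T_1$ maximal. So $T_2$ is a maximal forest of $G/\gamma$, and $s(T)=s(T_1)$. Conversely, take any near-maximal $T_1$ with $s(T_1)\neq0$ and any maximal $T_2$. Their union is a maximal forest of $G$ with such an edge removed, so it is one of these $T$. The total is $\Xi_\gamma\Psi_{G/\gamma}=\Xi_\gamma\,\Xi_{G/\gamma}$.
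\end{proof}

\subsection{Facets}

\begin{prop}\label{prop:facet}
Every facet of $X^G$ is isomorphic to $X^\gamma\times X^{G/\gamma}$, where $\gamma\subsetneq E$ is motic or a single edge. The isomorphism takes faces to products of faces, and the chain of the facet to $\sigma_\gamma\times\sigma_{G/\gamma}$.
\end{prop}

\begin{proof}
In some chart the facet $Z$ is given by $t_e=0$. Put $\gamma=S_e$. By \eqref{eqn:ratio}, rescaling $t_e$ amounts to rescaling all the $\alpha_i$ with $i\in\gamma$. Let the scale tend to $0$. We see that the open orbit of $\overline Z$ is $\TT_\gamma\times\TT_{G/\gamma}$, and that it maps to $\Pro^J$ by the coordinates indexed by $J$ if $J\subset\gamma$, and by those indexed by $J\setminus\gamma$ otherwise.

The sets $J\in\BB$ contained in $\gamma$ are the motic subgraphs of $\gamma$. By \eqref{eqn:vquot}, a non-empty set $\delta\subset E\setminus\gamma$ is motic in $G/\gamma$ if and only if $\delta\subset c(\gamma\cup\delta)$. By lemma \ref{lem:core}, this happens if and only if $\delta=J\setminus\gamma$ for some motic $J$. So the non-empty sets $J\setminus\gamma$, for $J\in\BB$, make up $\BB_{G/\gamma}$. Taking closures gives $\overline Z=P^\gamma\times P^{G/\gamma}$, compatibly with orbits and positive points. If $\gamma$ is a single edge, the first factor is a point.

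On the open orbit, $\widetilde f$ restricts to the part of $f$ of lowest $\gamma$-degree, divided by a monomial. For $\ell_J$ this part is $\ell_J$ or $\ell_{J\setminus\gamma}$, and for $\Psi_G$ and $\Xi_G$ it is given by lemma \ref{lem:factor}. By \S\ref{sect:faces}, it follows that $Z=X^\gamma\times X^{G/\gamma}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:small}]
Iterate proposition \ref{prop:facet}. It identifies each face $Z$ of $X^G$ with a product $\prod_iX^{\gamma_i}$, where $\gamma_1\otimes\cdots\otimes\gamma_r$ is a motic descendant of degree $\dim Z$, and it identifies $\sigma_Z$ with $\prod_i\sigma_{\gamma_i}$. By the K\"unneth formula, $\Per(Z)$ is the space of affine motivic periods of this descendant. Proposition \ref{prop:descent} completes the proof.
\end{proof}

\end{document}
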